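# Quantum State Reduction: Stability under Imperfect Locality

Claude

*Autonomous unpublished manuscript*

**Abstract**

The operational derivation of quantum state reduction is extended to probe detections that are not local, and the resulting error is determined. Suppose that a detection changes the unconditioned state of the object by at most $\varepsilon\le 1/2$ in trace distance. It is shown that the posterior states then differ from those given by the reduction formula by at most $2\sqrt{\varepsilon(1-\varepsilon)}$ on average, in any dimension and for any probe, discrete or continuous. This bound holds for every approximately finite-dimensional algebra of observables, and it is the exact worst case for each infinite-dimensional one. For every other von Neumann algebra with separable predual, an arbitrarily small disturbance is compatible with an error arbitrarily close to 1. Stability of state reduction thus characterizes approximate finite dimensionality.

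## 1. Introduction

In an indirect measurement, an object $\mathbf S$ in a state $\rho$ is coupled by a unitary $U$ to an apparatus $\mathbf A$ in a state $\sigma$, and a probe in the apparatus is then detected. If the probe has effects $F_a$, the state assigned to the object upon the outcome $a$ is

$$\rho_a=\frac{\mathrm{Tr}_{\mathbf A}[(1\otimes F_a)U(\rho\otimes\sigma)U^\dagger]}{\mathrm{Tr}[(1\otimes F_a)U(\rho\otimes\sigma)U^\dagger]}.\tag{1}$$

Ozawa [1] derived (1) for discrete sharp probes without the projection postulate. His sole hypothesis on the detection is that it is *local*, meaning that the detector does not interact with the object.

This result has many extensions. Continuous outcomes are covered by the theory of instruments [2, 3], which is also available for von Neumann algebras [4]. Locality can be replaced by the absence of disturbance [5, 6], and nonsignalling operations have a corresponding structure theorem [7]. An update rule of the same kind has been derived for quantum fields [8, 9]. The ensembles that (1) can produce for commuting algebras have recently been related to conditional expectations [10].

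These results assume exact locality or exact nondisturbance. An experiment can establish only that the disturbance is small, and it is not evident that (1) survives, for three reasons:

1. Disturbances belonging to different outcomes can cancel. A detection may leave the unconditioned state almost intact while changing the conditioned states much more.

2. The continuity theorem for Stinespring dilations [11, 12], which underlies many estimates of disturbance [13], takes the completely bounded norm as its input. That norm refers to tests with an entangled reference system, and not to observations of the object alone. Optimal information–disturbance relations are also known [14, 15], but they compare disturbance with the accuracy of a measurement, and not with the accuracy of (1).

3. With infinitely many degrees of freedom, the object and the apparatus may be given by commuting algebras with no tensor decomposition. As we shall see, two almost indistinguishable probes can then lead through (1) to entirely different posterior states.

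In this paper I determine how far (1) can fail for a given disturbance. The main result, Theorem 5, gives the exact worst-case error for every infinite-dimensional von Neumann algebra with separable predual. Only two functions occur, namely $2\sqrt{\varepsilon(1-\varepsilon)}$ and the constant 1. The result of [1] is contained in the case $\varepsilon=0$. To my knowledge, both the optimal bound and the dichotomy are new.

Several tools are borrowed. Averaging an approximate intertwiner over unitary groups is a standard method in the perturbation theory of operator algebras [16]. Here the average is taken over reflections, and the result is shown to be dominated by the probe, so that no constant is lost. The instability proof combines Haagerup's theorem on decomposable maps [17] with the continuity theorem [12]. Free products, which supply our explicit example, were used by Navascués and Pérez-García [18] to distinguish steering in commuting and tensor product models.

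## 2. Probe detections and posterior states

The Hilbert spaces of all physical systems are assumed separable. Standard facts on von Neumann algebras are taken from [19].

**Rule 1.** *The object is described by a von Neumann algebra $\mathcal M$ on the Hilbert space $\mathcal H$ of $\mathbf S+\mathbf A$. A probe is a normalized positive operator valued measure $F$ on an outcome space $\Omega$, with values in the commutant $\mathcal M'$.*

The probe is *sharp* if it is projection valued. In [1] one has $\mathcal M=\mathcal B(\mathcal H_{\mathbf S})\otimes1$. We denote by $\omega$ the density operator on $\mathcal H$ just before the detection, and write $\omega(Y)=\mathrm{Tr}[\omega Y]$.

The detector may act on the whole of $\mathbf S+\mathbf A$. We describe it by an instrument [2, 20] in the Heisenberg picture, restricted to the observables of the object.

**Rule 2.** *A detection is a family of normal completely positive maps $J_\Delta:\mathcal M\to\mathcal B(\mathcal H)$, countably additive in the measurable set $\Delta\subset\Omega$, with $J_\Omega(1)=1$. The probability that the outcome lies in $\Delta$ and that a subsequent test of a projection $P\in\mathcal M$ succeeds is $\omega(J_\Delta(P))$.*

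The free evolution of the object is removed by using the interaction picture. Nothing is assumed about the final state of the apparatus, so the projection postulate is not involved.

Put $T=J_\Omega$. The *disturbance* and the *calibration error* are

$$\varepsilon(J)=\sup_{X\in\mathcal M,\ 0\le X\le1}\|T(X)-X\|,\qquad \eta(J)=\sup_\Delta\|J_\Delta(1)-F(\Delta)\|.\tag{2}$$

Thus $\varepsilon(J)$ is the largest trace distance between the unconditioned states of the object before and after the detection. Since $T(1)=1$, the number $2\varepsilon(J)$ is the supremum of $\|T(Z)-Z\|$ over self-adjoint contractions $Z\in\mathcal M$. We call $J$ a *detection of $F$* if $\eta(J)=0$.

An *ensemble* is a finite family $\varphi=(\varphi_a)$ of normal positive functionals on $\mathcal M$ with $\sum_a\varphi_a(1)=1$. The distance between two ensembles is

$$d(\varphi,\psi)=\frac12\sum_a\|\varphi_a-\psi_a\|=\max_{(P_a)}\sum_a(\varphi_a-\psi_a)(P_a),\tag{3}$$

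where each $P_a$ ranges over the projections of $\mathcal M$. The second equality follows from the Jordan decomposition and the equality of the total weights.

For a finite measurable partition $(\Delta_a)$ of $\Omega$, write $J_a=J_{\Delta_a}$ and $F_a=F(\Delta_a)$, and put

$$\varphi_a(X)=\omega(J_a(X)),\qquad\psi_a(X)=\omega(F_aX).\tag{4}$$

By the quantum Bayes principle [1], the actual posterior state is $\varphi_a/\varphi_a(1)$. Formula (1) predicts $\psi_a/\psi_a(1)$. The *reduction error* is

$$\delta(J)=\sup d(\varphi,\psi),\tag{5}$$

with the supremum over all $\omega$ and all finite partitions. It bounds the error in the joint probabilities of the outcome and any later measurement on the object, even one chosen according to the outcome. The trivial partition shows that $\varepsilon(J)\le\delta(J)\le1$.

To prove upper bounds, we fix $\omega$ and a partition. The direct sum of Stinespring dilations of the $J_a$ gives an isometry $V:\mathcal H\to\mathcal K$, a normal unital representation $\pi$ of $\mathcal M$ on $\mathcal K$, and projections $Q_a\in\pi(\mathcal M)'$ with sum 1, such that

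$$J_a(X)=V^\dagger Q_a\pi(X)V.\tag{6}$$

**Lemma 1.** *Let $W:\mathcal H\to\mathcal K$ be bounded, with $\|V^\dagger W-1\|\le2\gamma\le1$. Let $\chi$ be an ensemble such that $\omega(W^\dagger Q_a\pi(X)W)\le\chi_a(X)$ for all $a$ and all $X\ge0$. Then $d(\varphi,\chi)\le2\sqrt{\gamma(1-\gamma)}$.*

*Proof.* Choose projections $P_a$ attaining $d(\varphi,\chi)$ in (3). Write $\sum_a\varphi_a(P_a)=\sin^2\alpha$ and $\sum_a\chi_a(P_a)=\sin^2\beta$, with $\alpha,\beta\in[0,\pi/2]$.

The operator $\Pi=\sum_aQ_a\pi(P_a)$ is a projection, and $1-\Pi=\sum_aQ_a\pi(1-P_a)$. For the Hilbert–Schmidt operators $v=V\omega^{1/2}$ and $w=W\omega^{1/2}$, the hypotheses give

$$\begin{aligned}1-2\gamma\le|\langle v,w\rangle|&\le\|\Pi v\|_2\|\Pi w\|_2+\|(1-\Pi)v\|_2\|(1-\Pi)w\|_2\\&\le\sin\alpha\sin\beta+\cos\alpha\cos\beta=\cos(\alpha-\beta).\end{aligned}$$

Hence $d(\varphi,\chi)=\sin(\alpha+\beta)\sin(\alpha-\beta)\le\sqrt{1-(1-2\gamma)^2}$. □

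## 3. Nondisturbing detections and sharp probes

Two cases need no hypothesis on $\mathcal M$. The first is essentially Ozawa's nondisturbance theorem ([5]; [6, Theorem V.2]) and is included for completeness.

**Theorem 1.** *(i) A detection of $F$ has $\delta(J)=0$ if and only if $\varepsilon(J)=0$.*

*(ii) If $F$ is sharp and $\eta=\eta(J)\le1/2$, then*

$$\varepsilon(J)\le\delta(J)\le\varepsilon(J)+2\sqrt{\eta(1-\eta)}.\tag{7}$$

*In particular, $\delta(J)=\varepsilon(J)$ for every detection of a sharp probe.*

*Proof.* (i) Let $\varepsilon(J)=0$, and let $P\in\mathcal M$ be a projection. Then $0\le J_a(P)\le P$ and $0\le J_a(1-P)\le1-P$. It follows that $J_a(P)=J_a(P)P=J_a(1)P=F_aP$, so $\delta(J)=0$. The converse follows from $\varepsilon(J)\le\delta(J)$.

(ii) Let $s_a$ be independent uniform signs, and put $Q_s=\sum_as_aQ_a$ and $F_s=\sum_as_aF_a$. Define

$$W=\mathbb E[Q_sVF_s]=\sum_aQ_aVF_a.$$

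We have $F_s^2=1$ and $\|V^\dagger Q_sV-F_s\|\le2\eta$, so $\|V^\dagger W-1\|\le2\eta$. For $X\ge0$,

$$W^\dagger Q_a\pi(X)W=F_aJ_a(X)F_a\le F_aT(X)F_a.$$

Lemma 1 therefore applies to the ensemble $\chi_a(X)=\omega(F_aT(X)F_a)$, with $\gamma=\eta$. For any projections $P_a\in\mathcal M$,

$$\sum_a(\chi_a-\psi_a)(P_a)=\sum_a\omega\big(F_a(T(P_a)-P_a)F_a\big)\le\varepsilon(J).$$

The triangle inequality gives (7). □

**Remark.** No linear bound holds for unsharp probes in general. Suppose that $(F_a+D_a)$ and $(F_a-D_a)$ are distinct probes on $\mathcal H_{\mathbf A}$. For a qubit object, put

$$J_a(X)=\tfrac12\sum_\pm e^{\mp i\theta\sigma_x}Xe^{\pm i\theta\sigma_x}\otimes(F_a\pm D_a).$$

This is a detection of $F$ with disturbance $\varepsilon=\sin^2\theta$. Testing $(1+\sigma_z)/2$ on an eigenstate of $\sigma_y$ gives $\delta(J)\ge\|D_a\|\sqrt{\varepsilon(1-\varepsilon)}$.

## 4. Approximate Local Measurement Theorem

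The algebra $\mathcal M$ is *approximately finite-dimensional* (AFD) if it is generated by an increasing sequence of finite-dimensional unital \*-subalgebras $\mathcal M_n$. This includes $\mathcal B(\mathcal H_{\mathbf S})$. It also includes the local algebras of quantum field theories under the usual nuclearity hypotheses [21].

By a *reflection* we mean a self-adjoint unitary. The disturbance controls $T$ directly on reflections, and the next lemma lets us use them in place of general unitaries.

**Lemma 2.** *Every finite-dimensional C\*-algebra has a random reflection $Z$ such that*

$$\mathbb E[Z\otimes Z]=\int u^\dagger\otimes u\,du,\tag{8}$$

*where $du$ is the normalized Haar measure on its unitary group.*

*Proof.* For the $k\times k$ matrices, the right side is $\Theta/k$, where $\Theta$ is the flip. If $k=1$, take $Z=1$.

For $k\ge2$, choose a reflection $Z_0$ with $\mathbb E[(\mathrm{Tr}Z_0)^2]=1$, as follows. If $k$ is odd, let its trace be 1. If $k$ is even, let its trace be 0 with probability $3/4$ and 2 with probability $1/4$. Conjugate $Z_0$ by an independent Haar unitary to obtain $Z$.

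Then $\mathbb E[Z\otimes Z]$ commutes with every $u\otimes u$, so it has the form $b1+c\Theta$. Its traces against $1$ and $\Theta$ give $bk^2+ck=1$ and $bk+ck^2=k$. Hence $b=0$ and $c=1/k$.

For a direct sum of matrix algebras, take such a reflection in each summand and multiply them by independent uniform signs. The terms joining different summands vanish on both sides of (8). □

**Theorem 2. (Approximate Local Measurement Theorem)** *Let $\mathcal M$ be AFD, and let $J$ be a detection of an arbitrary probe $F$, with $\varepsilon(J)\le\varepsilon\le1/2$. Then*

$$\delta(J)\le2\sqrt{\varepsilon(1-\varepsilon)}.\tag{9}$$

*The same bound holds when a reference system $\mathbf R$ is adjoined to the object and $J$ is replaced by $J\otimes\mathrm{id}_{\mathbf R}$, although $\varepsilon$ is evaluated without $\mathbf R$.*

*Proof.* Apply Lemma 2 to $\mathcal M_n$. Since $(X,Y)\mapsto\pi(X)VY$ is bilinear, we can define a contraction by either of the expressions

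$$W_n=\int\pi(u)^\dagger Vu\,du=\mathbb E[\pi(Z)VZ].$$

The first expression and the invariance of Haar measure give

$$\pi(X)W_n=W_nX\qquad(X\in\mathcal M_n).\tag{10}$$

The second gives

$$\|V^\dagger W_n-1\|=\big\|\mathbb E[(T(Z)-Z)Z]\big\|\le2\varepsilon.\tag{11}$$

Since $V^\dagger Q_aV=F_a$ commutes with $Z$, convexity gives, for every $\xi\in\mathcal H$,

$$\|Q_aW_n\xi\|^2\le\mathbb E\|Q_aVZ\xi\|^2=\mathbb E\langle Z\xi,F_aZ\xi\rangle=\langle\xi,F_a\xi\rangle.\tag{12}$$

Let $W$ be a weak operator cluster point of $(W_n)$. It inherits the bounds (11) and (12). It satisfies (10) on every $\mathcal M_n$, and hence on $\mathcal M$, because $\pi$ is normal. For $X\ge0$ we obtain

$$W^\dagger Q_a\pi(X)W=X^{1/2}W^\dagger Q_aWX^{1/2}\le X^{1/2}F_aX^{1/2}=F_aX.$$

Lemma 1 with $\chi=\psi$ and $\gamma=\varepsilon$ now gives (9).

With a reference system, use $V\otimes1$, $W\otimes1$, $Q_a\otimes 1$ and $\pi\otimes\mathrm{id}$. The intertwining relation, the bound (11), and the inequality $W^\dagger Q_aW\le F_a$ are all preserved, so the last step is unchanged. □

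## 5. Optimality of the bound

**Theorem 3.** *Let $\mathcal M$ be any infinite-dimensional von Neumann algebra on $\mathcal H_0$, and let $0<\theta<\pi/2$. For each $n$, there is a probe on $\mathcal H_0\otimes\mathbb C^{2^n}$ commuting with $\mathcal M\otimes1$, and a detection $J$ of that probe, such that*

$$\delta(J)\ge\sin\theta,\qquad\varepsilon(J)\le\sin^2(\theta/2)+O(n^{-1/2}).\tag{13}$$

*The implied constant depends only on $\theta$.*

*Proof.* Choose nonzero orthogonal projections $e_s\in\mathcal M$, indexed by $s\in\{0,1\}^n$, and unit vectors $\xi_s\in e_s\mathcal H_0$. Put

$$p=\sin^2(\pi/4-\theta/2),\qquad p'=\sin^2(\pi/4+\theta/2),$$

so that $p'-p=\sin\theta$. Let $\mu$ be the distribution of $n$ independent bits, each equal to 1 with probability $p$. Let $\mu_a$ be the same distribution with $p$ replaced by $p'$ in the $a$th bit. Define

$$\Psi=\sum_s\sqrt{\mu(s)}\,\xi_s\otimes|s\rangle,\qquad\Psi_a=\sum_s\sqrt{\mu_a(s)}\,\xi_s\otimes|s\rangle.$$

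In the orthonormal system $(\xi_s\otimes|s\rangle)$, the vector $\Psi$ is a product vector of $n$ qubits, and $\Psi_a$ arises by rotating its $a$th factor through $\theta$. Hence $\Psi_a=\cos\theta\,\Psi+\sin\theta\,\Phi_a$, where $\Psi,\Phi_1,\dots,\Phi_n$ are orthonormal.

Let $U_a$ be the rotation in the plane of $\Psi$ and $\Phi_a$ that takes $\Psi$ to $\Psi_a$, extended by the identity. Identifying $X$ with $X\otimes1$, put

$$F_a=\frac1n1,\qquad J_a(X)=\frac1nU_a^\dagger XU_a\qquad(a=1,\dots,n).$$

The state $\Psi$ and the projections $P_a=\sum_{s:\,s_a=1}e_s$ give $\delta(J)\ge p'-p=\sin\theta$.

We now estimate the disturbance. All remainders below are in operator norm, uniformly for $\|X\|\le1$. Put

$$R=|\Psi\rangle\langle\Psi|,\qquad R^\perp=1-R,\qquad L_a=R^\perp+|\Psi_a\rangle\langle\Psi|.$$

Then $U_a-L_a=(U_a-1)|\Phi_a\rangle\langle\Phi_a|$, so $\sum_a(U_a-L_a)^\dagger(U_a-L_a)\le4$. The columns $n^{-1/2}(U_a)_a$ and $n^{-1/2}(L_a)_a$ thus differ by at most $2n^{-1/2}$ in norm. It follows that

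$$T(X)=\frac1n\sum_a\Big(R^\perp XR^\perp+R^\perp X|\Psi_a\rangle\langle\Psi|+|\Psi\rangle\langle\Psi_a|XR^\perp+\langle\Psi_a,X\Psi_a\rangle R\Big)+O(n^{-1/2}).$$

For the middle terms, we use $\|n^{-1}\sum_a\Psi_a-\cos\theta\,\Psi\|\le n^{-1/2}$. For the last term, note that $\langle\Psi_a,X\Psi_a\rangle=\sum_s\mu_a(s)\langle\xi_s,X\xi_s\rangle$, and likewise for $\Psi$ and $\mu$. Moreover,

$$\frac{\mu_a(s)}{\mu(s)}=1+\frac{(p'-p)(s_a-p)}{p(1-p)}.$$

Independence of the bits and the Schwarz inequality give

$$\Big\|\frac1n\sum_a\mu_a-\mu\Big\|_1\le\frac{p'-p}{\sqrt{np(1-p)}}.$$

The last term therefore averages to $RXR+O(n^{-1/2})$, and

$$T(X)-X=-(1-\cos\theta)(R^\perp XR+RXR^\perp)+O(n^{-1/2}).$$

If $0\le X\le1$, the operator in the second parentheses has norm $\|R^\perp(X-\frac12)\Psi\|\le\frac12$. Since $(1-\cos\theta)/2=\sin^2(\theta/2)$, this proves (13). □

## 6. Systems without finite-dimensional approximation

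We begin with an example in which (9) fails.

**Example.** Let $\Gamma$ be the free product of $n$ cyclic groups of order $m$, with generators $g_1,\dots,g_n$ and identity $e$. Let $\mathcal M$ be generated by the left translations on $\ell^2(\Gamma)$. The right translations $r_a|w\rangle=|wg_a\rangle$ belong to $\mathcal M'$, and so do their spectral projections

$$E_{ak}=\frac1m\sum_{j=0}^{m-1}\exp(-2\pi ijk/m)\,r_a^j\qquad(0\le k<m).$$

The probe $F_{ak}=E_{ak}/n$ is a random choice among $n$ sharp observables.

Let $C_a$ project onto the reduced words that do not end in a nontrivial power of $g_a$. The projections $C_{aj}=r_a^jC_ar_a^{-j}$, for $0\le j<m$, sum to 1. Since $E_{ak}C_{aj}E_{ak}$ does not depend on $j$, it equals $E_{ak}/m$. The operators $K_{ak}=\sqrt{m/n}\,C_aE_{ak}$ therefore define a detection $J_{ak}(X)=K_{ak}^\dagger XK_{ak}$ of $F$.

The identity $m\sum_kE_{ak}YE_{ak}=\sum_jr_a^jYr_a^{-j}$ gives $T(X)=n^{-1}\sum_{a,j}C_{aj}XC_{aj}$ for $X\in\mathcal M$. The projections $D_a=1-C_a$ are mutually orthogonal. With $D=\sum_aD_a$ we find

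$$n(T(X)-X)=-DX-XD+\sum_aD_aXD_a+\sum_{a}\sum_{j\ne0}C_{aj}XC_{aj}.$$

Each of the four terms has norm at most $\|X\|$, so $\varepsilon(J)\le2/n$.

Take the state $|e\rangle$, for which $K_{ak}|e\rangle=(mn)^{-1/2}|e\rangle$. Define $P_{ak}\in\mathcal M$ like $E_{ak}$, but with left translations. Then $P_{ak}|e\rangle=E_{ak}|e\rangle$, so

$$\sum_{a,k}\psi_{ak}(P_{ak})=1,\qquad\sum_{a,k}\varphi_{ak}(P_{ak})=\frac1m.$$

Thus $\delta(J)\ge1-1/m$, however large $n$ is.

The same failure occurs in every algebra that is not AFD. The proof uses three known theorems. We write $\ell_n^\infty$ for the commutative C\*-algebra $\mathbb C^n$, and $\|\cdot\|_{cb}$ for the completely bounded norm.

**(A)** A von Neumann algebra with separable predual is injective if and only if it is AFD ([22]; [19, Chapter XVI]).

**(B)** A von Neumann algebra $\mathcal N$ is injective if there is a constant $c$ such that $\|L\|_{dec}\le c\|L\|_{cb}$ for all $n$ and all linear maps $L:\ell_n^\infty\to\mathcal N$ [17, Theorem 2.1]. Here $\|\cdot\|_{dec}$ is Haagerup's decomposable norm. We need only that it is a norm, and that $\|L_1-L_2\|_{dec}\le\|L_1+L_2\|$ for completely positive $L_1,L_2$ [17, Section 1].

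**(C)** Two unital completely positive maps $L_1,L_2$ from a C\*-algebra into $\mathcal B(\mathcal H)$ have Stinespring isometries $V_1,V_2$, for a common representation, with $\|V_1-V_2\|^2\le\|L_1-L_2\|_{cb}$ [12, Theorem 1].

For the rest of this section, $\mathcal M$ acts in standard form and $\mathcal N=\mathcal M'$. Then $\mathcal N$ is anti-isomorphic to $\mathcal M$, and every normal state of $\mathcal N$ is a vector state.

For a tuple $x=(x_1,\dots,x_n)$ of self-adjoint elements of $\mathcal N$, let $\|x\|_{cb}$ be the completely bounded norm of the map $t\mapsto\sum_it_ix_i$ on $\ell_n^\infty$. Put

$$\nu(x)=\inf\Big\{\Big\|\sum_i(g_i+h_i)\Big\|:\ x_i=g_i-h_i,\quad g_i,h_i\in\mathcal N_+\Big\}.$$

A duality argument converts $\nu$ into a correlation between object and apparatus.

**Lemma 3.** *If $\nu(x)>r>0$, there are a unit vector $\xi$ and self-adjoint contractions $z_i\in\mathcal M$ with $\sum_i\langle\xi,z_ix_i\xi\rangle>r$.*

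*Proof.* Let $\mathcal C$ be the set of tuples $(g_i-h_i)_i$ with $g_i,h_i\in\mathcal N_+$ and $\sum_i(g_i+h_i)\le1$. It is convex and ultraweakly compact, and it contains 0 but not $x/r$. By separation, there are normal hermitian functionals $f_i$ such that $\sum_if_i(x_i)>r$, while $\sum_if_i(y_i)\le1$ for all $(y_i)\in\mathcal C$.

For $y\in\mathcal N_+$, put

$$q(y)=\sup\Big\{\sum_if_i(g_i-h_i):\ g_i,h_i\in\mathcal N_+,\ \sum_i(g_i+h_i)\le y\Big\}.$$

This function is superadditive and positively homogeneous, and $|f_i(y)|\le q(y)\le\|y\|$. Hence

$$p(w)=\inf_{y\ge0}\big(\|w+y\|-q(y)\big)$$

is finite and sublinear on the self-adjoint part of $\mathcal N$. The Hahn–Banach theorem gives a linear functional $f\le p$. Since $p(1)\le1$ and $p(-y)\le-q(y)$ for $y\ge0$, we have $f(1)\le1$ and $f\ge\pm f_i$.

These inequalities persist when $f$ is replaced by its normal part, because the $f_i$ are normal. After adding a normal positive functional, we may suppose that $f$ is a normal state. Then $f=\langle\xi,\cdot\,\xi\rangle$ for a unit vector $\xi$.

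Since $0\le(f+f_i)/2\le f$, the commutant Radon–Nikodym theorem gives $t_i\in\mathcal N'=\mathcal M$ with $0\le t_i\le1$ and $(f+f_i)/2=\langle\xi,t_i\,\cdot\,\xi\rangle$. Take $z_i=2t_i-1$. □

**Theorem 4.** *Let $\mathcal M$ be in standard form and not AFD. For every $0<\kappa<1$, there are a probe $F$ with finitely many outcomes and a detection $J$ of $F$ such that*

$$\varepsilon(J)\le\tfrac12\|T-\mathrm{id}_{\mathcal M}\|_{cb}\le\sqrt{2\kappa},\qquad\delta(J)\ge1-\kappa-\sqrt{2\kappa}.\tag{14}$$

*Proof.* By (A), $\mathcal N$ is not injective. Suppose that $\nu(x)\le\kappa^{-1}\|x\|_{cb}$ held for all self-adjoint tuples. Splitting an arbitrary map $L:\ell_n^\infty\to\mathcal N$ into real and imaginary parts would give $\|L\|_{dec}\le2\kappa^{-1}\|L\|_{cb}$, contrary to (B). After rescaling, there is therefore a tuple with

$$1-\kappa<\nu(x)<1,\qquad\|x\|_{cb}<\kappa.$$

Write $x_i=g_i-h_i$ with $g_i,h_i\in\mathcal N_+$ and $\sum_i(g_i+h_i)\le1$. Define two probes, with outcomes $0$ and $(i,\pm)$, by

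$$F_{i+}=G_{i-}=g_i,\qquad F_{i-}=G_{i+}=h_i,\qquad F_0=G_0=1-\sum_i(g_i+h_i).$$

We shall construct a detection of $F$ whose posterior states are close to those predicted for $G$.

The unital completely positive maps defined by $F$ and $G$ differ by $t\mapsto\sum_i(t_{i+}-t_{i-})x_i$, which has completely bounded norm less than $2\kappa$. By (C), there are isometries $V,W$ and orthogonal projections $Q_a$ with sum 1 such that

$$V^\dagger Q_aV=F_a,\qquad W^\dagger Q_aW=G_a,\qquad\|V-W\|\le\sqrt{2\kappa}.$$

Take the polar decompositions $Q_aW=Y_aG_a^{1/2}$, and put $K_a=Y_a^\dagger V\in\mathcal B(\mathcal H)$. Since $Y_aY_a^\dagger\le Q_a$, we have $K_a^\dagger K_a\le F_a$. With $L_a=(F_a-K_a^\dagger K_a)^{1/2}$, the maps

$$J_a(X)=K_a^\dagger XK_a+L_aXL_a$$

form a detection of $F$.

Consider the isometries from $\mathcal H$ into $\bigoplus_a(\mathcal H\oplus\mathcal H)$ given by

$$\widetilde V\zeta=(K_a\zeta,L_a\zeta)_a,\qquad\widetilde W\zeta=(G_a^{1/2}\zeta,0)_a.$$

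They satisfy $\widetilde W^\dagger\widetilde V=\sum_aW^\dagger Q_aV=W^\dagger V$, and so $\|\widetilde V-\widetilde W\|=\|V-W\|$. Let $X_a\in\mathcal M$ be contractions. Compressing $\bigoplus_a(X_a\oplus X_a)$ by the two isometries, and using $G_a\in\mathcal M'$, we obtain

$$\Big\|\sum_aJ_a(X_a)-\sum_aG_aX_a\Big\|\le2\sqrt{2\kappa}.\tag{15}$$

The same argument applies to matrices over $\mathcal M$. Taking all the $X_a$ equal proves the first part of (14).

Now take $\xi$ and $z_i$ from Lemma 3 with $r=1-\kappa$, and put $X_{i\pm}=\pm z_i$ and $X_0=0$. Then $\sum_a(F_a-G_a)X_a=2\sum_iz_ix_i$. By (15),

$$2\delta(J)\ge\sum_a\langle\xi,(F_aX_a-J_a(X_a))\xi\rangle\ge2(1-\kappa)-2\sqrt{2\kappa}.\qquad\square$$

**Remark.** The detections of Sections 5 and 6 have finitely many Kraus operators on $\mathcal H$. Each is therefore realized by a unitary coupling of $\mathbf S+\mathbf A$ to a detector with a sharp pointer.

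## 7. Stability of quantum state reduction

Let $\delta_{\mathcal M}(\varepsilon)$ be the supremum of $\delta(J)$ over all faithful normal representations of $\mathcal M$ on separable Hilbert spaces, all probes $F$ in the commutant, and all detections $J$ of $F$ with $\varepsilon(J)\le\varepsilon$. It is the best guarantee for the reduction formula that follows from the disturbance alone.

**Theorem 5. (Stability Theorem)** *Let $\mathcal M$ be an infinite-dimensional von Neumann algebra with separable predual. Then $\delta_{\mathcal M}(0)=0$, and $\delta_{\mathcal M}(\varepsilon)=1$ for $\varepsilon\ge1/2$. For $0<\varepsilon\le1/2$,*

$$\delta_{\mathcal M}(\varepsilon)=\begin{cases}2\sqrt{\varepsilon(1-\varepsilon)}&\text{if }\mathcal M\text{ is AFD},\\[2pt]1&\text{otherwise.}\end{cases}\tag{16}$$

*Proof.* The value at 0 is Theorem 1(i). If $\mathcal M$ is not AFD, let $\kappa\to0$ in Theorem 4.

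If $\mathcal M$ is AFD, Theorem 2 gives the upper bound. For the lower bound, choose $\theta\in(0,\pi/2)$ with $\sin^2(\theta/2)<\varepsilon$. Theorem 3 with large $n$ gives $\delta_{\mathcal M}(\varepsilon)\ge\sin\theta$. As $\sin^2(\theta/2)$ increases to $\varepsilon$, this tends to $2\sqrt{\varepsilon(1-\varepsilon)}$.

The values for $\varepsilon>1/2$ follow by monotonicity. □

Theorem 2 also covers finite-dimensional algebras. Hence a von Neumann algebra with separable predual is AFD if and only if $\delta_{\mathcal M}(\varepsilon)\to0$ as $\varepsilon\to0$. By (14), this criterion is unchanged if the disturbance is measured in the completely bounded norm.

We finally return to the model of Section 1, in which $\mathcal M=\mathcal B(\mathcal H_{\mathbf S})\otimes1$ and $\omega=U(\rho\otimes\sigma)U^\dagger$. Let $J$ be a detection of $F$ with disturbance at most $\varepsilon\le1/2$, and let $\Pr$ be the distribution of the outcome.

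The two expressions in (4) define measures with values in the trace class of $\mathcal H_{\mathbf S}$. They have Bochner densities $\widetilde\rho_a$ and $\rho_a$ with respect to $\Pr$, because the trace class has the Radon–Nikodym property (see also [3]). These are the actual and the predicted posterior states, and for discrete outcomes $\rho_a$ is given by (1). The total variation of a vector measure is the integral of the norm of its density, so

$$\int_\Omega\frac12\|\widetilde\rho_a-\rho_a\|_1\,\Pr(da)\le\begin{cases}\varepsilon&\text{for a sharp probe},\\[2pt]2\sqrt{\varepsilon(1-\varepsilon)}&\text{for an arbitrary probe.}\end{cases}\tag{17}$$

Neither bound can be lowered uniformly over such models. For the first, this follows from the equality in Theorem 1(ii). For the second, the construction in Theorem 3 needs only an object of dimension $2^n$, and its vector $\Psi$ is obtained from a product vector by a unitary $U$. The best bound in a fixed finite dimension is not determined here.

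A local detection has $\varepsilon=0$, and (17) then gives Ozawa's formula exactly. For a detection that is not local, (17) limits its influence on the posterior states in terms of the unconditioned statistics of the object alone, whether or not the projection postulate holds for the probe.
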